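\documentclass[11pt]{article}
\usepackage{geometry,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\HH}{\mathcal H}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}
\title{Online Multicast Cost Sharing with Rerouting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a multicast game, $n$ players connect to the root of an undirected network and split the cost of every edge equally among its users. Charikar et al.\ showed that if all players first arrive greedily and only then reroute, the resulting equilibrium costs $O(\log^3 n)$ times the optimum. They left open the case in which arrivals and reroutings are interleaved arbitrarily. The known polynomial lower bound requires players to depart.

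We show that departures are unnecessary. For every $\epsilon>0$, greedy arrivals and strictly improving best responses can lead from the empty network to an equilibrium that costs $n^{1/2-\epsilon}$ times the optimum. When arbitrary improving moves are allowed, we prove a tight bound of $\Theta(n/\log n)$. Our approach treats the potential function of Hart and Mas-Colell as a currency: arrivals deposit it, and suitably ordered moves pass it between players almost without loss.
\end{abstract}

\section{Introduction}

The users of a shared network rarely show up together. They arrive over time, each takes the route that is cheapest at that moment, and earlier users switch when something better appears. How expensive can the resulting equilibrium be?

If all arrivals precede all switches, the loss is polylogarithmic \cite{CKMNS}. In this paper we show that interleaving the two makes the loss polynomial, even if nobody ever leaves.

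\subsection*{Multicast Games}

Network design games with equal cost sharing were introduced by Anshelevich et al.\ \cite{ADKTWR}. Their worst equilibrium can cost $n$ times the optimum, whereas the best costs at most $\HH_n=\sum_{i=1}^n\frac1i$ times the optimum. For undirected multicast games the latter bound was recently improved to $O(\log\log n)$ \cite{RGR}. This large gap motivates studying the equilibria that players actually reach from the empty network.

Chekuri et al.\ \cite{CCLNO} considered two phases, greedy arrivals followed by best responses, and proved a bound of $O(\sqrt n\log^2n)$. Charikar, Karloff, Mathieu, Naor and Saks \cite{CKMNS} improved it to $O(\log^3n)$ and gave a lower bound of $\Omega(\log n)$. They also raised the interleaved case, for which they obtained $O(\sqrt n\,\mathrm{polylog}\,n)$ assuming a random order of arrival.

The closest work to ours is that of Chawla, Naor, Panigrahi, Singh and Umboh \cite{CNPSU}, who prove a polynomial lower bound when players may also \emph{depart}. Auxiliary players make a bad path attractive and then disappear. Without departures this is problematic, since every player who stays keeps offering a discounted route to its neighbors. To the best of our knowledge, the bounds known for arbitrary interleaving without departures were $\Omega(\log n)$ and the trivial $n$.

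\subsection*{The Model}

A \emph{run} starts with no players. At each step either a new player arrives and takes a cheapest path to the root, or a present player switches to a strictly cheaper path. In a \emph{best-response run} every switch is to a cheapest path. The order of events and the choice among equally cheap paths are adversarial. We compare the cost of an equilibrium at which a run ends with the cost $\OPT$ of an optimal Steiner tree for all the players.

\subsection*{The Potential Function as a Currency}

The potential we use also appears in the Potential Mechanism of Dobzinski and Ovadia \cite{DO}. They extend the potential of Hart and Mas-Colell \cite{HM} to allocations of bundles, and use its defining property: the marginal contributions of the players add up to the cost. Payments that are tied to these marginals therefore finance whatever is built. When the bundles are paths, this potential is Rosenthal's \cite{R}, and every player pays exactly its marginal. Its use for upper bounds in network design goes back to \cite{ADKTWR,CCLNO}.

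We use this potential to \emph{finance a bad network}. Suppose that $n$ players at one vertex use disjoint routes of length $R$. Then the potential is $\Phi=nR$, equal to the cost, and a newcomer deposits $R/2=\Phi/(2n)$. If we could redistribute the potential without loss into $n+1$ disjoint routes and repeat, then $\Phi$ would grow like $\sqrt n$. Finally, the potential can be spent on a long shared path, which is stable. This last step loses a factor $\HH_n$, the largest possible ratio between potential and cost.

\subsection*{The Main Result}

The difficulty with this plan is that best responses waste potential: a player who is alone on its route can halve its payment by following a neighbor. Our main result overcomes this.

\vspace{0.1in}\noindent\textbf{Theorem: }For every $\epsilon>0$ and all large $n$, some best-response run with $n$ players ends in an equilibrium of cost at least $n^{1/2-\epsilon}\cdot\OPT$.

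\vspace{0.1in}\noindent Before a player moves, we let a small group of \emph{escorts} join its route, so that following a neighbor is no longer attractive. The use of auxiliary players to discount a path is from \cite{CNPSU}. Ours never depart. They enter and leave in last-in-first-out order, at the same marginal prices, so the same $O(\log n)$ escorts serve throughout the run.

\subsection*{Tight Bounds and Limitations}

For general runs we determine the worst case up to a constant factor.

\vspace{0.1in}\noindent\textbf{Theorem: }Every equilibrium reached by a run costs $O(n/\log n)\cdot\OPT$, and some run reaches an equilibrium of cost $\Omega(n/\log n)\cdot\OPT$.

\vspace{0.1in}\noindent The lower bound in this theorem uses moves that are not best responses. For best-response runs we rule out a polylogarithmic bound, but we do not determine the exponent.

\subsection*{Open Questions}

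\paragraph{The Exponent for Best Responses.} It lies between $1/2$ and $1$. Our best-response construction passes potential to ever shorter routes. Can this be avoided?

\paragraph{Less Powerful Schedulers.} Our runs keep some players waiting although they could gain a lot. What happens if the next player to move is chosen at random?

\section{Preliminaries}

We are given an undirected graph with a root $r$ and positive edge lengths (costs) $c_e$. Each player has a terminal and uses a simple path from it to $r$. Several players may share a terminal; this can be avoided by adding private pendant edges of negligible length. The \emph{load} $x_e$ is the number of users of $e$. The \emph{price} of $e$ for a player is $c_e/(1+k)$, where $k$ is the number of \emph{other} users of $e$. A player pays the total price of its path, and the cost of a state is the total length of the used edges. A state is an \emph{equilibrium} if every player uses a cheapest path.

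A departure can be simulated, although only at a substantial expense to $\OPT$.

\begin{lemma}[temporary players]\label{lem:temp}
Let $v$ be within distance $D$ of $r$. By adding four players and increasing $\OPT$ by at most $12D$, a best-response run can simulate a player who arrives at $v$ and departs at a time of our choice. No cheapest path of another player uses the added edges, and after the departure the four players always use cheapest paths.
\end{lemma}
\begin{proof}
Add vertices $t,t'$ and edges $tv$, $tt'$, $t'r$ of lengths $10D$, $9D$, $3D$. A player arriving at $t$ takes $tv$ and a cheapest path from $v$, since this costs at most $11D<12D$. For the departure, three players arrive at $t'$ and take $t'r$. Now $tt'r$ has price $9.75D<10D$, so the player at $t$ switches to it. These four choices remain cheapest. Anybody else would pay at least $5D$ for $vt$, more than the distance from $v$ to $r$.
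\end{proof}

\section{The Potential Function and its Properties}

For bundles $\vec S=(S_1,\dots,S_n)$ and a normalized cost function $C$, the potential of \cite{DO} is the unique normalized function $P_C$ with $\sum_i[P_C(\vec S)-P_C(\vec S-S_i)]=C(\vec S)$ for all $\vec S$. Let the bundles be sets of edges, let $C$ be the length of their union, and put
\[
\Phi=\sum_e c_e\HH_{x_e}.
\]
Removing a player lowers $\Phi$ by exactly its payment, and the payments add up to the cost. Hence $\Phi=P_C$.

\begin{claim}\label{clm:phi}
At the end of a run with $n$ players, $\Phi\le n\cdot\OPT$.
\end{claim}
\begin{proof}
A switch lowers $\Phi$ by the gain of the switching player. An arrival raises $\Phi$ by the newcomer's payment, which is at most its distance from $r$, and hence at most $\OPT$.
\end{proof}

Next we show that in equilibrium lightly loaded edges are cheap in total. The argument, in which a player follows a neighbor, is in the spirit of \cite{CCLNO,CKMNS}.

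\begin{claim}\label{clm:light}
In every equilibrium, $\sum_{e:x_e\ge1}\frac{c_e}{x_e(x_e+1)}\le2\cdot\OPT$.
\end{claim}
\begin{proof}
Number the players along a tour of length at most $2\cdot\OPT$ that starts and ends at $r$. Add dummy players $0$ and $n+1$ at $r$, with empty paths. Let $P_i$ and $p_i$ be the path and payment of player $i$, and let $d_i$ be the distance between the terminals of $i-1$ and $i$. Player $i-1$ could walk to the terminal of $i$ and follow $P_i$, so
\[
p_{i-1}\le d_i+p_i-\sum_{e\in P_i\setminus P_{i-1}}\frac{c_e}{x_e(x_e+1)}.
\]
Sum over $1\le i\le n+1$. The payments cancel, and every used edge appears at least once.
\end{proof}

\begin{proposition}\label{prop:upper}
An equilibrium reached by a run costs $O(n/\log n)\cdot\OPT$.
\end{proposition}
\begin{proof}
Let $y=\lceil n^{1/3}\rceil$. By Claim \ref{clm:light}, the used edges of load at most $y$ have total length at most $2y(y+1)\cdot\OPT$. By Claim \ref{clm:phi}, the others have total length at most $n\cdot\OPT/\HH_y$.
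\end{proof}

\section{The Main Result: A Lower Bound for Best Responses}

\begin{theorem}\label{thm:main}
For every $\epsilon>0$ and all sufficiently large $n$, there is a best-response run with $n$ players that ends in an equilibrium of cost at least $n^{1/2-\epsilon}\cdot\OPT$.
\end{theorem}

The run proceeds in epochs. The main players share a \emph{trunk}, and each leaves it by a \emph{ramp} to a private \emph{lane}. In every epoch the trunk grows, the used parts of the lanes shrink, and the potential that is released pays for the lanes of newcomers. We describe the network and the run, derive the theorem from three lemmas, and then prove the lemmas.

\subsection*{The Network}

\paragraph{Parameters.} Fix $0<\theta\le1/20$ and an integer $K\ge100/\theta^2$. Let
\[
\beta=\frac{1-\theta}2,\quad \delta=\frac{1+5\theta}{2K},\quad \lambda=1+\frac{1-\theta}K,\quad M=\Big\lceil\frac{20K}\theta\Big\rceil,\quad m=\Big\lceil\frac{32K}{\theta^2}\Big\rceil.
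\]
Let $T$ be the least integer with $\lambda^T\ge2/\theta$, so that $(1+\delta)^T\le\lambda^T\le4/\theta$. The number of epochs $J$ tends to infinity, and the $O(\cdot)$ notation hides dependence on $\theta$ and $K$. For an integer $j$ define
\begin{gather*}
R_j=(1+\delta)^{-j},\qquad H_j=\tfrac{1+\theta}2R_j,\qquad \ell_j=H_{j-1}-H_j,\\
u_j=R_j/K,\qquad \sigma_j=\theta u_j/2,\qquad s_j=(1+3\theta)u_j.
\end{gather*}
We will use the following relations, which follow by substitution:
\begin{gather}
H_j-\beta R_j=\theta R_j,\qquad R_{j-1}-R_j=s_j/2+2\sigma_j,\qquad \beta(R_j-R_{j+1})\ge2\sigma_j,\label{eq:id}\\
\sigma_j\le\ell_j\le u_j\le\theta^2R_j/100,\qquad s_j+\sigma_j\le2u_j.\label{eq:small}
\end{gather}

\paragraph{Main Players.} For $1-T\le i\le J$, \emph{cohort} $i$ consists of $m_i=\lceil m\lambda^{i+T}\rceil$ players whose terminal is the vertex $x_{\max\{i,0\}}$ defined below. Cohorts $j-T,\dots,j-1$ are \emph{active} in epoch $j$, for $1\le j\le J$. The number of active players is at least
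\[
m\lambda^{j+T}\cdot\frac{K(1-\theta/2)}{1-\theta}\ge Km\lambda^{j+T}+\frac{Km\theta}2\ge Km_j+m.
\]
Assign to each player $p$ of cohort $j\ge1$ a list of $K$ active players, its \emph{donors}, so that the lists within an epoch are disjoint. At least $m$ active players are not donors.

\paragraph{Marks.} Fix a set $Z\subseteq(0,1]$ of $O(J)$ \emph{marks} that contains $R_j$ for $0\le j\le J+1$, and $ku_j$ for $1\le j\le J$ and $1\le k\le K$. Its least element is $\theta u_J/4$, and consecutive marks have ratio at most $1+\theta/8$.

\paragraph{The Core.} The \emph{core} consists of a vertex $o$ and the following parts.
\begin{itemize}
\item The \emph{trunk} is a path $x_0,\dots,x_J$, where $x_{j-1}x_j$ has length $\ell_j$. It continues with the \emph{long path} $x_J=w_0,w_1,\dots,w_{m_J}=x_{J+1}$, whose edges have length $a=\sigma_{J+1}/(4\HH_{m_J})$.
\item For $0\le j\le J+1$, a \emph{direct edge} of length $H_j$ joins $x_j$ to $o$.
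\item Each main player owns a \emph{lane} $L$. This is a path that starts at $L(0)=o$ and has a vertex $L(z)$ at distance $z$ along it for every mark $z$. We write $L[0,b]$ for the part from $o$ to $L(b)$.
\item For each $p$ in cohort $j\ge1$ and each $1\le k\le K$, a \emph{spur} of length $s_j$ joins $x_j$ to a new vertex $y_{p,k}$.
\item \emph{Ramps} join the trunk and the spurs to the lanes, as in the table below. A lane of cohort $i$ has a main ramp of epoch $j$ whenever $\max\{i,0\}\le j\le\min\{i+T,J\}$.
\end{itemize}
\begin{center}
\begin{tabular}{llll}
ramp & from & to & length\\\hline
main, epoch $j$ & $x_j$ & $L(R_j)$ & $\theta R_j$\\
giving, epoch $j$ & $y_{p,k}$ & $L(R_{j-1})$, $k$th donor of $p$ & $\theta R_j-\sigma_j-s_j$\\
receiving, epoch $j$ & $y_{p,k}$ & $L(ku_j)$, lane of $p$ & $H_j-\beta ku_j+\sigma_j-s_j$\\
final, epoch $J$ & $w_t$, $t\ge1$ & $L(R_{J+1})$, $t$th player of cohort $J$ & $H_J-\beta R_{J+1}$
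\end{tabular}
\end{center}
The \emph{position} of a ramp is the mark at which it meets its lane. By (\ref{eq:id}) and (\ref{eq:small}), a ramp of epoch $i$ has position at most $R_{i-1}$, and
\begin{equation}\label{eq:ramp}
\text{its length is at least }\theta R_i-2u_i\ge\theta R_{i-1}/2.
\end{equation}

\paragraph{Escorts.} Join $o$ and a new vertex $o'$ to the root $r$ by edges of length $1$. For every mark there are $M$ \emph{escorts}, each with its own terminal. Order all escorts by increasing mark.

Consider an escort $e$ with mark $z$, and a lane on which $L[0,z]$ is used by the owner and every earlier escort descends from its own mark. Let $F_e(\rho)$ be the price of $L[0,\rho]$ for $e$ in this situation, for $\rho\le z$. Join the terminal of $e$ to the vertex $L(z)$ of \emph{every} lane by an edge of length $100$, and to $o'$ by an edge of length $100+F_e(z)$. The escort \emph{rests} when it goes through $o'$.

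An edge at an escort's terminal will have no other user, so its price is always at least $50$.\footnote{We only need this for players other than the escort itself; for the escort these edges have their full length as price.} Every core vertex is within distance $3$ of $r$. Hence no cheapest path passes through the terminal of another escort, and a main player's cheapest path is a core path to $o$ followed by $or$.

\subsection*{The Run}

\begin{definition}
Consider a main player with lane $L$, and let $b\in Z\cup\{0\}$. An \emph{approach} is a simple core path from its terminal to $L[0,b]$ that meets $L[0,b]$ only in its last vertex. A switch to $Q\cup L[0,b]\cup\{or\}$ is \emph{guided at level $j$} if $b\le R_{j-1}$, the current path contains $L[0,b]$ but not $Q$, and $Q$ is an approach that ends at $L(b)$ and is cheaper than every other approach by at least $\sigma_j/2$.
\end{definition}

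A main player is \emph{settled at level $j$} if it follows the trunk to $x_j$, its main ramp of epoch $j$, and its lane. The run consists of the following steps.

\begin{enumerate}
\item The escorts arrive and rest. The players of cohorts $i\le0$ arrive and settle at level $0$.
\item For $j=1,\dots,J$, perform epoch $j$:
\begin{enumerate}
\item Each active player that is not a donor switches to being settled at level $j$ (with $b=R_j$).
\item For each $p$ in cohort $j$ in turn, $p$ arrives and takes the direct edge at $x_j$. Then, for $k=1,\dots,K$, with $q$ the $k$th donor of $p$:
\begin{enumerate}
\item $q$ switches to the spur $x_jy_{p,k}$ and its giving ramp ($b=R_{j-1}$);
\item $p$ switches to the same spur and its receiving ramp ($b=(k-1)u_j$);
\item $q$ switches to being settled at level $j$ ($b=R_j$).
\end{enumerate}
Finally, $p$ switches to being settled at level $j$ ($b=R_j$).
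\end{enumerate}
\item For $t=1,\dots,m_J$, the $t$th player of cohort $J$ switches to the path through $w_t$ and its final ramp ($b=R_{J+1}$).
\item A group of $m$ players arrives at $x_{J+1}$. Then every main player switches to the \emph{highway}: the trunk up to $x_{J+1}$, followed by the direct edge at $x_{J+1}$ and $or$.
\end{enumerate}
In each of the switches in Steps 2 and 3, the player reaches the named spur or ramp along the trunk and then descends its own lane. In particular, lanes and ramps are used by no main player other than their owner. Steps (i)--(iii) are where potential changes hands. The spur is half price for $p$, which lets $p$ afford another piece of its lane, and $q$ gives up a piece of its own lane when it leaves the spur.

\begin{lemma}\label{lem:escort}
Suppose that the escorts rest and that lanes and ramps are used only by their owners. Then a guided switch can be carried out as a strictly improving best response, with the help of $O(J)$ best responses of escorts and some arrivals at $o$ and $o'$. Afterwards the escorts rest again. Over the whole run, the number of these arrivals is at most twice the number of other events.
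\end{lemma}

\begin{lemma}\label{lem:guided}
Step 1 can be carried out with $O(J)$ temporary players. The arrivals in Step 2 take cheapest paths. The switches in epoch $j$ are guided at level $j$, and those in Step 3 are guided at level $J+1$.
\end{lemma}

\begin{lemma}\label{lem:final}
Step 4 consists of greedy arrivals and strictly improving best responses. After further arrivals at $o'$, the state is an equilibrium.
\end{lemma}

We first show that the lemmas imply the theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
There are $O(\lambda^J)$ main players, and each makes $O(1)$ guided switches. So the run has $O(J\lambda^J)$ players in total.

All terminals can be connected using the trunk from $x_0$ to $x_J$, the direct edges at $x_J$ and $x_{J+1}$, the edges $or$ and $o'r$, the resting edges of the $O(J)$ escorts, and the gadgets of the $O(J)$ temporary players (with $D=3$). Thus $\OPT=O(J)$. The final equilibrium uses the long path, of length $am_J=\Omega(\lambda^JR_J/J)$. The ratio is therefore
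\[
\Omega\Big(\frac{1}{J^2}\Big(\frac\lambda{1+\delta}\Big)^J\Big).
\]
As $K\to\infty$, the exponent $1-\ln(1+\delta)/\ln\lambda$ tends to $1-\frac{1+5\theta}{2(1-\theta)}$, which tends to $\frac12$ as $\theta\to0$. Fix $\theta$ and $K$ so that this exponent exceeds $\frac12-\frac\epsilon2$. Given $n$, take the largest $J$ for which our $O(J\lambda^J)$ bound on the number of players is at most $n$, and add players at $r$ to reach exactly $n$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:escort}}

We begin by showing that a well-loaded lane is never worth leaving.

\begin{claim}\label{clm:descend}
Fix a mark $z$ and prices on $L[0,z]$, and let $F(\rho)$ be the total price of $L[0,\rho]$. Suppose that
\begin{equation}\label{eq:F}
F(\min\{\rho,z\})\le\theta\rho/4\quad\text{for every ramp position }\rho.
\end{equation}
If a player's prices on $L[0,z]$ are at least these, and each ramp has at most one other user, then every core path from $L(z)$ to $o$ costs it at least $F(z)$. Moreover, $F_e$ satisfies (\ref{eq:F}) for every escort $e$, and still does if the owner is omitted from its definition.
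\end{claim}
\begin{proof}
A path that does not descend the whole lane first leaves it by a ramp, at some position $\rho$. It has then paid at least $F(z)-F(\min\{\rho,z\})$, and by (\ref{eq:ramp}) the ramp costs at least $\theta\rho/4$.

Now consider an escort $e$ with mark $z$. If $z$ is the least mark, then $F_e(z)\le\theta u_J/4$, and every ramp position is at least $u_J$. Otherwise, the top edge of $L[0,z]$ has length at most $\theta z/8$, and each lower edge has at least $M\ge8/\theta$ other users. So $F_e(\rho)\le\theta\rho/4$ for all marks $\rho\le z$.
\end{proof}

Let $N$ and $N'$ be the loads of $or$ and $o'r$. To \emph{balance}, we let players arrive at $o$ or at $o'$ until $N=N'$. They take the edge to $r$, which is always their cheapest path. Any other event changes $N-N'$ by at most $2$, which gives the bound on the number of these arrivals.

Consider a guided switch with lane $L$ and mark $b$. If $b=0$, approaches are entire core paths and no escorts are needed. Otherwise, balance, and let the escorts with marks at most $b$ switch to $L$ in order.

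At its turn, escort $e$ pays $100+F_e(z)+1/N'$, and descending $L$ costs it $100+F_e(z)+1/(N+1)$. This is strictly less, since $N\ge N'$. It is also a best response. Indeed, every other lane has at most one user, so on every lane the prices are at least those that define $F_e$, and Claim \ref{clm:descend} applies.

Now every edge of $L[0,b]$ is used by at least $M$ escorts. For the main player, this segment costs at most $R_{j-1}/M<\sigma_j/2$, while the prices of approaches are unchanged. Hence every path that starts with an approach other than $Q$, including the current path, is strictly more expensive than $Q\cup L[0,b]$. By Claim \ref{clm:descend}, descending $L$ is a cheapest continuation of $Q$. So the switch is a strictly improving best response.

The switch does not change any load on $L[0,b]$. Balance again, and let the escorts return in reverse order. At its turn, $e$ sees on $L[0,z]$ exactly the prices at which it entered. It pays $100+F_e(z)+1/N$, and by Claim \ref{clm:descend} no path through the core is cheaper. Resting costs $100+F_e(z)+1/(N'+1)$, which is strictly less since $N'\ge N$. \qed

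\subsection{Proof of Lemma \ref{lem:guided}}

\subsubsection*{Heights}

Give the core vertices the following \emph{heights}:
\[
h(L(z))=z/2,\qquad h(x_j)=H_j,\qquad h(y_{p,k})=H_j-s_j,\qquad h(w_t)=H_J-t\ell_{J+1}/m_J,
\]
where $j$ is the cohort of $p$.

\begin{claim}\label{clm:static}
For large $J$, the length of every core edge is at least the height difference of its ends. For lane edges, main ramps and giving ramps it is at least twice the difference. A ramp from $v$ to $L(\rho)$ has length at least $h(v)-\beta\rho$.
\end{claim}
\begin{proof}
For lanes, spurs, direct edges and the trunk up to $x_J$ this holds by definition. On the long path it holds once $m_J/\HH_{m_J}\ge4\ell_{J+1}/\sigma_{J+1}$, and the right side is a constant.

Every ramp is lower at its lane end. A main ramp has height difference $\theta R_j/2$. For a giving ramp, twice the difference is $\theta R_j-2s_j-(R_{j-1}-R_j)$, which is at most its length. The last assertion is immediate for main, receiving and final ramps. For giving ramps it says $\sigma_j\le\beta(R_{j-1}-R_j)$, which follows from (\ref{eq:id}). Since $\beta<\frac12$, it also implies the first assertion for ramps.
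\end{proof}

Fix a level $j$, and call the trunk from $x_0$ to $x_j$ the \emph{upper trunk}. The function $\min\{h,H_j\}$ is constant on it. Summing its changes along a path gives the following bounds.

\begin{claim}\label{clm:height}
Consider a core path from the upper trunk to a vertex $v$. Suppose that each of its edges outside the upper trunk has at most one other user. Then its price is at least $(H_j-h(v))/2$. If, in addition, all these edges that have another user are lane edges, main ramps or giving ramps, then its price is at least $H_j-h(v)$.
\end{claim}

When a newcomer arrives in epoch $j$, all main players are settled at levels at most $j$. By Claim \ref{clm:height}, every path from $x_j$ to $o$ costs at least $H_j$. So the direct edge is a cheapest path.

\subsubsection*{The Receiving Switch}

Consider switch (ii), with $b=(k-1)u_j$, and drop the index $j$. The intended approach $Q$ takes the spur at half price, the receiving ramp, and a piece of the lane of length $u$. Its price is
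\[
s/2+(H-\beta ku+\sigma-s)+u=H-\beta b-\sigma.
\]
Let $P$ be another approach.

Suppose first that $P$ starts with the same spur and ramp. Then it must take another ramp of $L$. All ramps of $L$ have epoch at most $j+T$, so they have length at least $\theta R_{j+T}/2\ge\theta^2R_j/8\ge2u$. Thus $P$ costs at least $u$ more than $Q$.

Otherwise, $P$ either avoids the spur or starts with the spur and the donor's giving ramp. These two edges together cost $(\theta R_j-\sigma)/2\ge H-R_{j-1}/2$, which is their total drop in height. All other edges meet the second hypothesis of Claim \ref{clm:height}. If $P$ reaches $o$ by a direct edge or another lane, it therefore costs at least $H$. If not, its last ramp leads from some $v$ to some $L(\rho)$, and by Claim \ref{clm:static} it costs at least
\[
(H-h(v))+(h(v)-\beta\rho)+\max\{\rho-b,0\}\ge H-\beta b.
\]
So the switch is guided.

\subsubsection*{The Remaining Switches}

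In all other switches the intended approach costs about $\theta R_j$, and $0<b\le R_{j-1}$. At these times the trunk beyond $x_j$ is unused, and every edge outside the upper trunk has at most one other user. Call an approach \emph{regular} if it follows the trunk, possibly a spur, and a single ramp of the player's lane $L$, and then descends $L$ as far as necessary.

\begin{claim}\label{clm:irregular}
Every irregular approach costs at least $1.1\,\theta R_j$.
\end{claim}
\begin{proof}
If it reaches $o$ by a direct edge or another lane, it costs at least $H_j/2\ge R_j/4$, by Claim \ref{clm:height}. Otherwise its last ramp belongs to $L$, say of epoch $i$, and it uses another ramp earlier. Let $A$ be the price of the part before the last ramp.

Let $i'$ be the epoch of the first ramp. This ramp costs at least $\theta R_{i'}/4$, and if $i'>j$ then the trunk leading to it costs at least $H_j-H_{i'}$. In both cases $A\ge\theta R_j/4$. By Claim \ref{clm:height}, also $A\ge(H_j-H_i)/2$. Averaging these bounds when $i>j$, we get
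\[
A\ge\theta R_j/8+\theta\max\{R_j-R_i,0\}.
\]
The last ramp has no other user, so it costs at least $\theta R_i-2u_i$. The total is at least $\frac98\theta R_j-2u_j\ge1.1\,\theta R_j$.
\end{proof}

Let $\pi$ be the player's price for the trunk from its terminal to $x_j$.

\begin{claim}\label{clm:regular}
\begin{enumerate}
\item A regular approach through a ramp of a later epoch than $j$, or through a final ramp when $j\le J$, costs at least $\pi+\theta R_j+\sigma_j$.
\item A regular approach through a non-final ramp of an earlier epoch costs at least $\theta R_j$. If $b=R_j$, it costs at least $\theta R_j+\ell_j+\sigma_j$.
\end{enumerate}
\end{claim}
\begin{proof}
The spurs involved have no other user. A main or giving ramp of epoch $i>j$ gives a price of at least
\[
\pi+H_j-H_i+\theta R_i-\sigma_i=\pi+\theta R_j+\beta(R_j-R_i)-\sigma_i.
\]
A final ramp gives at least $\pi+\theta R_j+\beta(R_j-R_{J+1})$. The lane has no receiving ramps of later epochs. So part 1 follows from (\ref{eq:id}).

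Let $i<j$, so that $b\le R_i$. A main ramp gives a price of at least $\theta R_i+R_i-b$. This is at least $\theta R_j$, and for $b=R_j$ it is at least $\theta R_j+2\ell_j$. A giving ramp with its spur is shorter by $\sigma_i$, but it meets the lane $R_{i-1}-R_i\ge\sigma_i$ higher. A receiving ramp at position $\rho\le R_i$ gives at least $H_i-\beta\rho+\sigma_i+\max\{\rho-b,0\}$. This is at least $\theta R_i$, and for $b=R_j$ it is at least $H_{j-1}-\beta R_j+\sigma_j=\theta R_j+\ell_j+\sigma_j$.
\end{proof}

After Step 2(a) of epoch $j$, the edge $x_{j-1}x_j$ has at least $m$ users for the rest of the run. The trunk from an active player's terminal to $x_j$ has length at most $H_{j-T}\le4R_j/\theta$. Hence $\pi\le\sigma_j/4$ in Step 2(b), and $\pi\le\sigma_j/4+\ell_j$ in Step 2(a).

We can now check each switch. In every case the intended approach costs at most $\theta R_j+2u_j$, so by Claim \ref{clm:irregular} irregular approaches lose by more than $\sigma_j$. By Claim \ref{clm:regular}, the approaches covered there lose by at least $3\sigma_j/4$. The intended prices, and the approaches not covered, are as follows.
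\begin{itemize}
\item \emph{Step 2(a).} The intended price is $\pi+\theta R_j$, and $b=R_j$. The lane has no other ramp of epoch $j$.
\item \emph{Switch (i).} The intended price is $\pi+\theta R_j-\sigma_j$. The main ramp of epoch $j$ costs $\sigma_j$ more.
\item \emph{Switch (iii).} The intended price is $\pi+\theta R_j$, and $b=R_j$. The spur is now shared, so the approach through the giving ramp costs
\[
\pi+s_j/2+(\theta R_j-\sigma_j-s_j)+(R_{j-1}-R_j)=\pi+\theta R_j+\sigma_j.
\]
\item \emph{The newcomer settles.} Here $\pi=0$ and the intended price is $\theta R_j$. Its spurs have no other user, so a receiving ramp gives at least $H_j-\beta R_j+\sigma_j=\theta R_j+\sigma_j$.
\item \emph{Step 3.} Here $j=J+1$ and $b=R_j$. The $t$th player pays $a\HH_t\le\sigma_j/4$ on the long path, and $\theta R_j+\ell_j$ for its final ramp. All its other ramps are covered by Claim \ref{clm:regular}.
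\end{itemize}

\subsubsection*{The Start}

The escorts arrive while the core is empty, and by Claim \ref{clm:descend} resting is a cheapest path for each.

We then settle the players of cohorts $i\le0$ one at a time. For a player with lane $L$, let $M$ temporary players (Lemma \ref{lem:temp}) arrive at each vertex $L(z)$, in increasing order of $z$. By Claim \ref{clm:descend}, each may descend $L$. Now the owner arrives at $x_0$. By Claims \ref{clm:irregular} and \ref{clm:regular}, with $j=0$ and $b=R_0$, its main ramp of epoch $0$ is cheaper than any other approach by at least $\sigma_0$. The lane costs it less than $\sigma_0/2$, so as in Lemma \ref{lem:escort} it settles at level $0$. Then the temporary players depart. There are $O(1)$ such lanes, so $O(J)$ temporary players suffice. \qed

\subsection{Proof of Lemma \ref{lem:final}}

Truncate the heights at $H_{J+1}$. The whole trunk is then flat, and a final ramp has height difference $\theta R_{J+1}/2$, at most half its length. As in Claim \ref{clm:height}, every path from $x_{J+1}$ to $o$ costs at least $H_{J+1}$. So the first new player may take the direct edge, and the others follow it.

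Give $x_i$ the index $i$ for $i\le J$, and give every vertex of the long path the index $J$. From now on, the $t$th edge of the long path has at least $m_J-t+1$ users, and every other highway edge has at least $m$. Thus the rest of the highway to $o$, from a vertex of index $i$, has price at most
\[
H_i/m+a\HH_{m_J}<\theta R_i/4.
\]
Any other path follows the highway up to some vertex of index $i$, possibly the terminal, and then uses a ramp or another direct edge of epoch at most $i$. That edge alone costs at least $\theta R_i/4$. Hence the highway is the unique cheapest path of every main player and of the $m$ new players, both during Step 4 and after it.

Finally, add players at $o'$ until $N'>N$. This takes no more arrivals than the current number of players, plus one. By Claim \ref{clm:descend}, resting is then cheapest for every escort. The players at $o$ and $o'$, and those of Lemma \ref{lem:temp}, also use cheapest paths. \qed

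\section{A Tight Bound for Improving Moves}

When switches need not be best responses, a single player can carry the potential from one place to another. This lets us match Proposition \ref{prop:upper}.

\begin{theorem}
The largest ratio between the cost of an equilibrium reached by a run with $n$ players and $\OPT$ is $\Theta(n/\log n)$.
\end{theorem}
\begin{proof}
It remains to prove the lower bound. We use new notation, and allow parallel edges since they can be subdivided. For $1\le j\le J$, let $H_j=1.1^{j-J}$ and $m_j=\lceil200\cdot1.1^j\rceil$.

\paragraph{The Network.} A source $x_j$ is joined to $r$ by $m_j$ \emph{lanes} of length $2H_j$. For $j<J$, it is also joined to a vertex $z_j$ by an edge of length $H_j$. The vertex $z_j$ is joined to $r$ by one \emph{short} edge of length $H_j/100$ and by $m_j$ \emph{private} edges of length $0.8H_j$. The source $x_J$ starts a path $w_0,\dots,w_{m_J}$ with edges of length $a=1/(3\HH_{m_J})$, and each $w_t$ with $t\ge1$ has an \emph{exit} to $r$ of length $1$.

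One player, the \emph{banker}, has a terminal $v$. There is a path $vzr$ with edge lengths $500$ and $1000$. All other edges at $v$ are specified below and have length at least $1000$.

\paragraph{The Banker.} A temporary player arrives at $z$ and takes $zr$. The banker arrives and takes $vzr$ at price $1000$, and the temporary player departs. Define the banker's \emph{balance} to be its payment minus $1002$. It is now $498$.

In epoch $j$, to \emph{send} the banker to a path $P$ of price at most $2$, we use a new edge from $v$ to the start of $P$. Its length is chosen so that the banker's payment falls by $H_j/100$. This length is at least $1000$ whenever the balance is at least $H_j/100$. We maintain that epoch $j$ starts with balance at least $1.1m_jH_j$, which holds for $j=1$.

\paragraph{Spending.} Repeat $m_j$ times: send the banker to an unused lane of $x_j$, and let a player arrive at $x_j$ and join that lane. The newcomer pays $H_j$, and no path is cheaper. Each repetition lowers the balance by $1.01H_j$, so at least $0.09m_jH_j$ remains.

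\paragraph{Collecting.} If $j<J$, ten players who are alone on their lanes switch to $x_jz_j$ and the short edge. Then, for each remaining player $q$ at $x_j$:
\begin{enumerate}
\item Send the banker to the lane of $q$. Player $q$, who pays $H_j$, switches to $x_jz_j$ and a private edge, at price at most $H_j/11+0.8H_j<H_j$. The balance rises by $H_j$.
\item Send the banker to that private edge. Player $q$ switches from it to the short edge. The balance rises by $0.4H_j$.
\end{enumerate}
The epoch ends with balance at least
\[
0.09m_jH_j+1.38(m_j-10)H_j\ge1.4m_jH_j\ge1.1m_{j+1}H_{j+1}.
\]

\paragraph{The Equilibrium.} After spending in epoch $J$, send the banker directly to $r$. For $t=1,\dots,m_J$, the $t$th player at $x_J$ switches to the path through the exit at $w_t$, at price $a\HH_t+1<2$. Next, each of them that does not use the last exit switches to it. The player replaces an exit of price $1$ by a path of price at most $a\HH_{m_J}+\frac12<1$. Finally, the banker moves to a cheapest path if it is not already on one.

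A player at $x_j$ now pays less than $0.4H_j$. Any other path would use an edge of length at least $0.8H_j$ that has at most one user. So the state is an equilibrium, and its cost is at least $am_J=\Omega(m_J/\log m_J)$. There are $O(m_J)$ players, and $\OPT\le\sum_j2H_j+O(1)=O(1)$. Adding players at $r$ gives the bound for all large $n$.
\end{proof}

\begin{thebibliography}{9}
\bibitem{ADKTWR} E.~Anshelevich, A.~Dasgupta, J.~Kleinberg, \'E.~Tardos, T.~Wexler and T.~Roughgarden. The price of stability for network design with fair cost allocation. \emph{SIAM Journal on Computing}, 2008.
\bibitem{CKMNS} M.~Charikar, H.~Karloff, C.~Mathieu, J.~Naor and M.~Saks. Online multicast with egalitarian cost sharing. In \emph{SPAA}, 2008.
\bibitem{CNPSU} S.~Chawla, J.~Naor, D.~Panigrahi, M.~Singh and S.~W.~Umboh. Timing matters: online dynamics in broadcast games. In \emph{WINE}, 2018.
\bibitem{CCLNO} C.~Chekuri, J.~Chuzhoy, L.~Lewin-Eytan, J.~Naor and A.~Orda. Non-cooperative multicast and facility location games. In \emph{EC}, 2006.
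\bibitem{DO} S.~Dobzinski and S.~Ovadia. Combinatorial cost sharing. In \emph{EC}, 2017.
\bibitem{HM} S.~Hart and A.~Mas-Colell. Potential, value, and consistency. \emph{Econometrica}, 1989.
\bibitem{RGR} Random group rerouting in network-design games. arXiv:2612.09624, 2026.
\bibitem{R} R.~W.~Rosenthal. A class of games possessing pure-strategy Nash equilibria. \emph{International Journal of Game Theory}, 1973.
\end{thebibliography}

\end{document}
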